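# Complete Reduction of Dilute Ising Spin Glasses at the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact reduction of bond-diluted Ising spin glasses is shown to remain efficient at the percolation threshold $p_c$, for arbitrary couplings and fields. The six rules of Boettcher and Davidheiser leave an extensive remainder at every density $0<p<1$. One further rule, applied in a suitable order, removes all spins. For $p\le p_c$ and $d\ge11$ this takes polynomial time with high probability. In $d=3$ it takes linear expected time, given an annulus-crossing bound from a recent preprint of Guo, Li, and Zeng. Above $p_c$ the same problem is NP-hard.

## I. Introduction

Numerical work on spin glasses at low temperature is limited by the cost of finding ground states. For the Edwards-Anderson model [1],

$$H=-\sum_{\langle i,j\rangle}J_{ij}x_ix_j-\sum_i h_ix_i,\qquad x_i=\pm1, \tag{1}$$

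on a lattice of $N=L^d$ sites, the problem is NP-hard once $d\ge3$ [2], and the transfer matrix takes $2^{O(L^{d-1})}$ operations. We consider the diluted model, in which each nearest-neighbor bond is present independently with probability $p$. The couplings of the present bonds and the fields are arbitrary real numbers, which may depend on the diluted lattice.

Boettcher and Davidheiser [3] studied six exact rules that remove spins in zero field. In their simulations for $d=2$, 3, and 4, the rules removed all spins of almost every instance below and near $p_c$, and they inferred that such instances are solvable in polynomial time. The method has been used at $p_c$ for $d\le7$ [4]. Many further rules have been developed since [5], but to our knowledge none is proved to succeed on a critical lattice.

For fixed $p<p_c$, polynomial time is elementary, because clusters have $O(\ln N)$ spins [6]. At $p_c$ the largest clusters grow as a power of $N$, and the bounds known to us for $d\ge3$ are exponential in a power of $L$. The closest rigorous result is due to Scott and Sorkin [7], who solved Max-Cut in linear expected time on critical Erdős-Rényi graphs. Such graphs have few cycles, whereas a diluted lattice has of order $N$.

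Here we treat the lattice at $p_c$ itself. For $d\ge11$ we prove that all spins can be eliminated so that each has $O(\ln N)$ neighbors at the moment of its removal. This gives ground states, their degeneracy, and the free energy exactly in polynomial time. For $d=3$ we obtain $O((\ln N)^{2/3})$ neighbors, which is the optimal order, and an expected cost $O(N)$. The first result uses only published estimates for percolation. The second uses a theorem of Ref. [8], whose status we describe in Sec. III.

Section II presents the method and identifies the one structure that can obstruct it. Sections III and IV show that this structure is rare in low and in high dimensions, respectively. Section V deals with $p>p_c$, and Sec. VI concludes. A combinatorial lemma is proved in the Appendix.

## II. Reduction Method

We use periodic boundaries and write $G_p$ for the diluted lattice. Free or fixed boundaries only delete bonds and add fields, so our upper bounds cover them too. Distances $|u-v|$ are taken in the maximum norm on the torus, and $B(z,r)$ is the ball of radius $r$ about $z$. A *trail* is a walk along present bonds that repeats no bond. Costs count arithmetic operations. Positive constants $c,C$ may change from line to line and never depend on $L$.

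We use the van den Berg-Kesten (BK) inequality [6]: the probability that several increasing events occur on disjoint sets of bonds is at most the product of their probabilities. In particular, if increasing events $E_u$ satisfy $\sum_uP(E_u)\le\mu$, then

$$P(m\text{ distinct events }E_u\text{ occur disjointly})\le\frac{\mu^m}{m!}. \tag{2}$$

Rules I, II, IV, and V of Ref. [3] remove spins with zero, one, two, and three bonds, and Rule III merges double bonds. Rule VI removes a spin if one of its bonds outweighs all its others together. The complete reducibility observed with these rules is a finite-size effect.

**Proposition 1.** *Let $d\ge2$, $0<p<1$, and $h_i=0$, with $\pm J$ or Gaussian couplings. For large $L$, with probability at least $1-e^{-cN}$, Rules I–VI leave at least $cN$ spins, in whatever order they are applied.*

*Proof.* The octahedron is planar and has degree four, so it can be drawn in a lattice plane with its edges represented by paths [9]. With positive probability, a box of fixed size contains this drawing as an isolated cluster with all $|J|\in[1,2]$.

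On a two-connected spin, Rule IV replaces the two bonds by one of the smaller magnitude, and Rule VI has the same effect. The cluster therefore remains a subdivided octahedron with all $|J|\in[1,2]$. It never acquires a double bond, and no bond at its six four-connected spins outweighs the other three. These six spins survive. Disjoint boxes are independent, and the Chernoff bound completes the proof. ∎

We therefore allow general multi-spin terms, stored as tables of values.

*Rule VII:* Let spin $i$ share a term of $H$ with $q$ other spins. Add all terms that contain $x_i$, and replace their sum by its minimum over $x_i$, a table with $2^q$ entries.

This is nonserial dynamic programming [10]. It appears in the Appendix of Ref. [3], where its exponential cost is noted. Back-substitution yields a ground state, and carrying multiplicities yields the degeneracy. Replacing the minimum by $-T\ln\sum_{x_i}e^{-(\cdot)/T}$ yields the free energy.

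The *width* of an elimination order is the largest $q$ that occurs. The smallest width for a graph $K$ is its treewidth $w(K)$. Korhonen's algorithm [11] finds an order of width at most $2w(K)+1$ in time $2^{O(w(K))}|K|$. Thus a cluster $K$ is solved exactly in at most

$$A^{w(K)+1}|K| \tag{3}$$

operations, where $A$ depends only on $d$. It remains to bound $w$.

A *$k$-bundle* with center $z$ and radius $r\ge1$ consists of a tree of present bonds and $k$ trails, called *chords*, with both ends on the tree. The tree and the chords are pairwise bond-disjoint, and every chord visits both $B(z,r)$ and the complement of $B(z,2r)$. On the torus this forces $r<L/4$.

**Lemma 1.** *If $k\ge2d$ and a cluster $K$ contains no $k$-bundle, then $w(K)\le(5^d+4)k$.*

The proof combines a splitting argument of Diestel *et al.* [12] with the smallest-ball device used for geometric separators [13].

*Proof.* Put $M=5^d+1$. For $U\subseteq K$, let $b(U)$ count the bonds joining $U$ to $K\setminus U$. Call the end in $U$ of such a boundary bond a *foot* of $U$. Call $U$ a *piece* if $U$ is connected, $K\setminus U$ is connected or empty, and $b(U)\le Mk+2d$. The cluster $K$ is a piece. We show that any piece with at least two spins can be split into smaller *children*, each a piece or a single spin, such that

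$$\sum_{\text{children }U'}b(U')\le(M+3)k. \tag{4}$$

Write $b=b(U)$, and suppose first that $b\le Mk$. Choose a foot $v$, or any spin if $U=K$. The children are $\{v\}$ and the components of $U\setminus\{v\}$. Each of these components is adjacent to $v$, and $v$ is adjacent to $K\setminus U$ unless that set is empty. Hence each component has a connected complement. Its boundary has at most $b+2d$ bonds, and the sum in Eq. (4) is at most $b+4d$.

Suppose now that $b>Mk$. Take the smallest integer $r$ for which some ball $B(z,r)$ contains the feet of at least $b/M$ boundary bonds. A site carries at most $2d<b/M$ bonds, so $r\ge1$. Let $F_1$ be the set of boundary bonds with foot in $B(z,r)$, and $F_2$ the set with foot outside $B(z,2r)$. The ball $B(z,2r)$ is covered by $5^d$ balls of radius $r-1$, so minimality gives $|F_2|>b-5^db/M=b/M$. Both $F_1$ and $F_2$ thus have more than $k$ bonds.

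For $W\subseteq U$, let $e(W)$ count the bonds between $W$ and $U\setminus W$. Choose $W$ to minimize

$$\kappa(W)=e(W)+\#\{f\in F_1:\text{foot}\notin W\}+\#\{f\in F_2:\text{foot}\in W\}.$$

If $\kappa(W)\ge k$, Menger's theorem provides $k$ bond-disjoint trails that enter $U$ through $F_1$ and leave through $F_2$. With a spanning tree of $K\setminus U$ they form a $k$-bundle, which is excluded. Hence $\kappa(W)<k$, and so $W\ne\emptyset,U$.

The children are the components of $W$ and of $U\setminus W$. Each contains a foot of $U$, since otherwise moving it to the other side would lower $\kappa$. Each is therefore adjacent to $K\setminus U$, and so all children have connected complements. Moreover,

$$b(W)\le b-|F_2|+\kappa(W)<b,\qquad b(U\setminus W)\le b-|F_1|+\kappa(W)<b.$$

The children are therefore pieces, and the sum in Eq. (4) equals $b+2e(W)\le Mk+2d+2k$.

Split recursively down to single spins, and process the resulting hierarchy from the bottom up. At $U$, eliminate all surviving spins of $U$ that are not feet of $U$. By induction, the spins of $U$ that survive up to this stage are the feet of its children. Also by induction, a term containing a spin that is not a foot of $U$ involves only spins of $U$. Equation (4) thus bounds $q$ at every step. Since $K$ has no feet, all spins are eliminated. ∎

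## III. Low Dimensions

Below six dimensions, scaling theory predicts that a critical annulus is blocked with probability bounded away from zero [14]. We state this as a condition on percolation in $\mathbb Z^d$: for some integer $\lambda\ge2$ and some $a\in(0,1)$,

$$P_p\big(B(0,n)\text{ is connected to the complement of }B(0,\lambda n)\big)\le a\quad\text{for all }n\ge1. \tag{5}$$

For every $p<p_c$, Eq. (5) follows from the exponential decay of connectivity [6].

For $d=3$ and $p=p_c$, Theorem 1.1 of Guo, Li, and Zeng [8] states that the probability of joining $B(0,r)$ to distance $R$ is at most $C(r/R)^{\kappa}$ for all $1\le r\le R$, with a constant $\kappa>0$. This implies Eq. (5). Reference [8] is a preprint, and its proof takes one estimate, its Theorem A, from a companion paper listed as in preparation. Our result for $d=3$ at $p_c$ depends on that theorem, and nothing else in this paper does.

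**Theorem 1.** *Let $d\ge2$, and suppose that Eq. (5) holds at density $p$. At this and every lower density, the cluster $K_x$ of any site $x$ satisfies*

$$P\big(w(K_x)\ge t\big)\le C\exp\big(-c\,t^{d/(d-1)}\big), \tag{6}$$

*where $c,C$ depend only on $d,\lambda,a$. Consequently, Eq. (1) is solved exactly in $O(N)$ expected operations. For fixed $p>0$, with probability tending to one, $w(G_p)$ is of order $(\ln N)^{(d-1)/d}$.*

*Proof.* Equation (5) persists at lower densities, so it suffices to treat $p$. Let $D(z,r,k)$ be the event that $k$ bond-disjoint paths lead from $B(z,r)$ to the complement of $B(z,2r)$. Any $k$-bundle implies such an event. We first show that

$$P\big(D(z,r,k)\big)\le C\exp\big(-c\,k^{d/(d-1)}\big), \tag{7}$$

by the subdivision that Aizenman used to count spanning clusters [15].

The event is empty unless $r<L/4$ and $k\le2d(2r+1)^{d-1}$. Put $m=\lfloor\epsilon k^{1/(d-1)}\rfloor$, with $\epsilon$ small enough that $(\lambda+2)m\le r$. We may assume $m\ge1$ by enlarging $C$. Set $n=\lfloor r/((\lambda+2)m)\rfloor\ge1$, and cover $B(z,2r)$ by $Y\le Cm^d$ balls $B(y,n)$.

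Cut each path into consecutive segments as follows. Choose a covering ball $B(y,n)$ that contains the current site, and follow the path until it leaves $B(y,\lambda n)$. One segment changes the distance from $z$ by at most $(\lambda+2)n$, so every path yields at least $m$ segments. Each segment realizes a translate of the event in Eq. (5), in a ball too small to wrap around the torus.

The number of ways to distribute $km$ segments among the $Y$ balls is the coefficient of $s^{km}$ in $(1-s)^{-Y}$. Taking $s=\sqrt a$ bounds it by $a^{-km/2}(1-\sqrt a)^{-Y}$. The BK inequality gives

$$P\big(D(z,r,k)\big)\le a^{km/2}e^{Cm^d}.$$

Since $m^d\le\epsilon^{d-1}km$, a small choice of $\epsilon$ proves Eq. (7).

Next, apply Eq. (5) to the concentric annuli about $x$ with $n=(\lambda+1)^j$. A path from $x$ crosses these on disjoint bonds, so $P(K_x\not\subseteq B(x,R))\le CR^{-\alpha}$ for some $\alpha>0$. A bundle contained in $B(x,R)$ has $r<2R$ and $|z-x|<3R$, which leaves at most $CR^{d+1}$ choices of $(z,r)$. Lemma 1 and Eq. (7) give

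$$P\big(w(K_x)\ge t\big)\le CR^{-\alpha}+CR^{d+1}\exp\big(-c\,t^{d/(d-1)}\big).$$

Choosing $R$ to balance the two terms proves Eq. (6).

By Eq. (3), the total cost is at most $O(N)+\sum_xA^{w(K_x)+1}$. The tail in Eq. (6) decays faster than any exponential, so each summand has bounded mean. A union bound over $x$ gives $w(G_p)\le C(\ln N)^{(d-1)/d}$ with high probability.

For the lower bound, take $\ell=\lfloor c(\ln N)^{1/d}\rfloor$ with $c$ small. A cube of side $\ell$ is fully occupied with probability at least $p^{d\ell^d}\ge N^{-1/2}$. With high probability, one of the $\lfloor L/\ell\rfloor^d$ disjoint cubes is then fully occupied, and a full cube has treewidth of order $\ell^{d-1}$. ∎

## IV. High Dimensions

In the mean-field regime Eq. (5) fails at $p_c$, because the number of clusters crossing an annulus diverges with its size [15]. Long *loops*, however, remain scarce [16,17]. We exploit the fact that the chords of a bundle close into loops through its tree.

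The input is the critical two-point estimate on $\mathbb Z^d$,

$$c(1+|x|)^{2-d}\le P_{p_c}(0\leftrightarrow x)\le C(1+|x|)^{2-d}. \tag{8}$$

It is proved for $d\ge11$ [18] and expected for all $d>6$. For $d>6$ it has two known consequences (Theorems 1.5(a) and 1.7 of Ref. [16]; see also Ref. [19]). On $\mathbb Z^d$, for all $n\ge1$,

$$\sum_{|y|=n}P_{p_c}\big(0\leftrightarrow y\text{ within }B(0,n)\big)\le C. \tag{9}$$

On the torus, the connection probability $\tau$ at $p_c$ obeys

$$\tau(u,v)\le C\sigma(u-v),\qquad\sigma(x)=(1+|x|)^{2-d}+N^{-2/3}. \tag{10}$$

**Theorem 2.** *Let $d\ge11$, or let $d>6$ and assume Eq. (8). For all $p\le p_c$,*

$$P\big(w(G_p)\ge t\big)\le CNL\,e^{-ct}. \tag{11}$$

*Hence, for every $\beta>0$, with probability at least $1-N^{-\beta}$ the treewidth is $O(\ln N)$ and Eq. (1) is solved exactly in $N^{O(1)}$ operations. The implied constants depend only on $d$ and $\beta$.*

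*Proof.* Treewidth increases with the set of present bonds, so we take $p=p_c$. Fix $z$ and $r$, and call a trail *long* if it visits both $B(z,r)$ and the complement of $B(z,2r)$. Let $g(u,v)$ be the probability that a long trail joins $u$ to $v$, where $u=v$ is allowed. We claim that

$$g(u,v)\le C\min\{\sigma(u-z),\sigma(v-z)\}. \tag{12}$$

Let $\rho$ be the largest distance from $u$ reached by a long trail. Then $2\rho>r$ and $\rho\ge|u-z|-r$, so $\rho\ge n$, where $n=\lfloor|u-z|/3\rfloor$. If $n=0$, the bound by $C\sigma(u-z)$ is trivial. If $n\geq1$ and $|u-v|\ge n/2$, it follows from Eq. (10).

Otherwise, cut the trail at its first site $y$ with $|y-u|=n$. The first part joins $u$ to $y$ within $B(u,n)$, which does not wrap because $n\le L/6$. The second part joins $y$ to $v$ on other bonds, and $|y-v|>n/2$. The BK inequality with Eqs. (9) and (10) again gives $C\sigma(u-z)$. Exchanging $u$ and $v$ completes the proof of Eq. (12).

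Let $E_u$ be the increasing event that, for some site $v$, one of the following occurs on disjoint bonds:

(a) three trails from $u$ to $v$, at least two of them long;

(b) a long closed trail at $u$, a long closed trail at $v$, and a connection from $u$ to $v$, which is empty if $u=v$.

By the BK inequality and Eqs. (10) and (12),

$$
\begin{aligned}
\sum_uP(E_u)&\le\sum_{u,v}\tau(u,v)\big[g(u,v)^2+g(u,u)g(v,v)\big]\\
&\le C\sum_{u,v}\sigma(z-u)\,\sigma(u-v)\,\sigma(v-z).
\end{aligned}\tag{13}
$$

The last sum is a triangle diagram, and it is bounded. To see this, write $\sigma=\sigma_0+N^{-2/3}$. For $d>6$ we have $\sum_x\sigma(x)\le CL^2+N^{1/3}\le CN^{1/3}$. The terms with at least one factor $N^{-2/3}$ therefore total at most $3N^{-2/3}(\sum_x\sigma(x))^2\le C$. For the remaining term, split the sum over $v$ into the sites within $|u-z|/2$ of $u$, those within that distance of $z$, and the rest. This gives

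$$\sum_v\sigma_0(u-v)\sigma_0(v-z)\le C(1+|u-z|)^{4-d}.$$

Finally, $\sum_x(1+|x|)^{6-2d}$ converges for $d>6$. Thus $\sum_uP(E_u)\le\mu$, with $\mu$ independent of $z$, $r$, and $L$.

Now suppose that a $k$-bundle with center $z$ and radius $r$ exists, where $k\ge2d$. Form a multigraph $\Gamma$ from its tree by adding each chord as a single edge. Then $\Gamma$ is connected, has $k$ independent cycles, and has degree at most $2d$. Every cycle of $\Gamma$ uses a chord.

A *bicycle* is a connected graph of minimum degree at least two with one more edge than vertices. It consists of three paths between two vertices, or of two cycles that are joined by a path or share one vertex. By Lemma 2 in the Appendix, $\Gamma$ contains at least $(k-1)/(4\log_24k)$ edge-disjoint bicycles.

Label each bicycle by one of its vertices $u$ of degree at least three. Since all its cycles use chords, it realizes $E_u$, through (a) or (b). No site labels more than $d$ of the bicycles. Hence at least

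$$m=\left\lceil\frac{k-1}{4d\log_24k}\right\rceil$$

distinct events $E_u$ occur disjointly. By Eq. (2), the bundle has probability at most

$$\frac{\mu^m}{m!}\le\Big(\frac{e\mu}{m}\Big)^m\le Ce^{-ck}. \tag{14}$$

The last step uses $m\ln m\sim k\ln2/(4d)$. The factorial exactly compensates the logarithm lost in packing the bicycles, and this is what makes the running time polynomial.

There are fewer than $NL$ choices of $(z,r)$, so Lemma 1 gives Eq. (11). The bound on the cost follows from Eq. (3). ∎

The lower bound from a fully occupied cube also applies here. Theorem 2 therefore determines the treewidth at $p_c$ to within a factor $(\ln N)^{1/d}$.

## V. Above the Threshold

For arbitrary couplings, the range $p\le p_c$ cannot be enlarged. The argument is a standard embedding, like the one used for diluted cluster states in Ref. [20].

**Proposition 2.** *Let $d\ge3$, and let $p>p_c$ be rational. Suppose that, for all large $L$ and with probability at least $3/4$ over $G_p$, a polynomial-time algorithm finds a ground state for every choice of integer couplings on $G_p$. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.*

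*Proof.* Call a cube of side $\ell$ *good* if it contains a cluster joining each pair of opposite faces, and all its other clusters have diameter less than $\ell/4$. For $p>p_c$ and large $\ell$, this has probability at least $1-e^{-c\ell}$ [21]. Take an even $\ell$ of order $\ln L$, large enough that all cubes are good with high probability, and tile the lattice with such cubes. The large clusters of two adjacent tiles are connected within their union, by a crossing of the cube that straddles them.

Place the sites of an $n\times n\times2$ grid on tiles three apart, with $n$ of order $L/\ln L$. Assign to each grid site its tile and the adjacent tiles. These groups are disjoint, and each contains a connected set that includes the large clusters of its tiles. The sets of two neighboring grid sites are joined by a path within their two facing tiles, which no other pair uses. Take a shortest such path, and add its interior to one of the two sets.

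Bind each set with strong ferromagnetic couplings. Put a prescribed coupling on one bond per grid edge, and set all other couplings to zero. A ground state then solves the prescribed problem on the two-level grid, which is NP-hard for couplings in $\{0,\pm1\}$ [2]. Sampling $G_p$ and constructing the embedding take polynomial time. ∎

Just above $p_c$, the exact method gives an approximation with a guarantee, which the Dominant Bond Reduction heuristic of Ref. [3] lacks. For Gaussian couplings, choose $s$ with $p\,P(|J|\ge s)=p_c$, and discard the bonds with $|J|<s$. The retained bonds are distributed as $G_{p_c}$, so they can be solved exactly wherever Theorem 1 or 2 applies at $p_c$. In the full system, the resulting configuration lies at most $2\sum_{\rm discarded}|J|$ above the ground state. This certificate has mean at most $2dN(p-p_c)s$, which is $O((p-p_c)^2N)$ as $p\downarrow p_c$.

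## VI. Conclusions

Reduction can solve a dilute spin glass exactly at the percolation threshold, once multi-spin terms on logarithmically many spins are admitted. For $d\ge11$, the problem with arbitrary couplings is solvable in polynomial time for $p\le p_c$ and is hard for every fixed $p>p_c$. Given the crossing bound of Ref. [8], the same holds in $d=3$, with linear expected cost.

In other dimensions the results at $p_c$ remain conditional. They require Eq. (5) for $d=4,5$ and Eq. (8) for $7\le d\le10$. Both conditions are expected to hold there, while the marginal case $d=6$ is not covered. The constants in our bounds are large, and we make no claim about practical running times. Proposition 2 concerns worst-case couplings and says nothing about typical Gaussian or $\pm J$ instances. Whether the expected cost at $p_c$ is also linear in high dimensions remains open.

## Appendix

The following lemma adapts the cycle-packing argument of Erdős and Pósa [22]. Loops and multiple edges are allowed, and a loop contributes two to the degree.

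**Lemma 2.** *A connected multigraph with $k\ge2$ independent cycles contains at least $(k-1)/(4\log_24k)$ edge-disjoint bicycles.*

*Proof.* Let $X$ be the number of edges minus the number of vertices, so that initially $X=k-1$. Repeatedly delete vertices of degree at most one and components consisting of a single loop. Replace every other vertex of degree two, together with its two edges, by one edge. None of these steps lowers $X$ or raises the number of independent cycles. If $X>0$, they end in a nonempty multigraph of minimum degree at least three. It has $n\le2X\le2k$ vertices.

Let $F$ be a connected subgraph of this multigraph, and suppose that some edge outside $F$ is incident with $F$. Explore breadth-first, starting along that edge. As long as all explored edges lead to new vertices, each generation is at least twice as large as the previous one. After $j=\lfloor\log_2n\rfloor+1$ generations there would be at least $2^j-1\ge n$ vertices outside $F$, which is impossible.

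Some edge explored within $j$ generations therefore ends at a vertex already seen. Add this edge to $F$, together with the exploration paths from its ends back to $F$. This adds at most $2j\le2\log_24k$ edges, keeps $F$ connected, and creates exactly one new independent cycle.

Apply this step first with $F$ a single vertex. The result has as many edges as vertices, so one of its vertices has degree at most two in $F$ and thus has an unused edge. Apply the step again and prune all leaves. This leaves a bicycle with at most $4\log_24k$ edges.

Deleting those edges lowers $X$ by at most $4\log_24k$, and the whole construction can be repeated while $X>0$. Undoing the replacements of degree-two vertices turns the bicycles found into edge-disjoint bicycles of the original multigraph. ∎
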